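# Frozen chain states in arbitrarily large disordered arrays of ultrafine magnetic particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-domain magnetic particles with uniaxial anisotropy and untruncated dipolar interaction in three dimensions. We prove that below a temperature independent of the system size $L$, the moments behave as Ising spins and form antiparallel chains with long-range order. The equilibrated state keeps its memory for at least $\exp(cL^2/T)$ Monte Carlo steps. This holds for every positive anisotropy and for weak disorder in positions, volumes and easy axes, provided the sample is a stack of mirror images of one disordered film. At the coupling used in earlier simulations, the particle volume may also vary by $\pm70\%$ from chain to chain. The order survives a small concentration of vacancies and arbitrarily oriented axes in the film. In all these arrays the frozen state is an antiferromagnet.

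## I. Introduction

Assemblies of interacting magnetic nanoparticles relax slowly and age [1], and it has long been debated whether this signals a true low-temperature phase. Russ and Bunde [2] simulated 64 particles and found that the moments flip like Ising spins and freeze into antiparallel chains. They interpreted the resulting aging as spin-glass behavior. Later equilibrium simulations of Ising dipoles on a diluted cubic lattice gave an antiferromagnet above an occupancy of about 0.65 and a spin glass below it [3].

Exact results concern perfect lattices. Luttinger and Tisza [4] found the ground states. Long-range order at positive temperature was proved by Fröhlich and Spencer [5] for discrete dipoles and by Giuliani [6] for continuous dipoles on the simple cubic lattice. These proofs use the reflection symmetries of the lattice in all directions, which disorder destroys. The usual Peierls argument also fails: since $1/r^3$ is not summable, the interaction of a domain with its surroundings is not bounded by its surface.

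In this paper we show that reflections in a single direction suffice. We prove that the long-range part of the interaction changes the free energy of a domain reversal by at most a constant times $T$ per unit of wall area. This turns the Ising-like frozen chains of Ref. [2] into a theorem for all system sizes. It also yields exponential bounds on defects and a diverging lifetime, which the infrared bounds of Refs. [5,6] do not provide. To our knowledge, it is the first proof of long-range order for untruncated three-dimensional dipoles with quenched disorder. The remaining mirror symmetry is a real restriction, to which we return at the end.

## II. Model System and Analytical Method

We use the model of Ref. [2] in zero field. A periodic cube is divided into $N=L^3$ unit cells. Cell $i$ holds a particle of relative volume $v_i\in[0,2]$ and easy axis $\mathbf n_i$, at a position $\mathbf r_i$ within $1/4$ of the cell center. A vacancy has $v_i=0$. The moment is $v_i\mathbf s_i$, where $\mathbf s_i$ is a freely rotating unit vector. Energies and the temperature $T=1/\beta$ are measured in units of $\mu^2/a^3$, with $a$ the lattice constant and $\mu$ the moment at $v=1$. Then

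$$H=\frac1{8\pi}\int|\nabla\phi|^2-\kappa\sum_i v_i(\mathbf s_i\cdot\mathbf n_i)^2,\qquad \nabla^2\phi=4\pi\nabla\cdot\sum_i v_i\mathbf s_i\,u(\mathbf r-\mathbf r_i).\tag{1}$$

Here $u$ is a smooth nonnegative radial function of unit mass and radius $1/8$. By the mean value property, the first term equals the Ewald energy of point dipoles (without surface term) up to a constant. The reduced concentration $0.3$ of Ref. [2] corresponds to $\kappa=1/(2\times0.3)=5/3$.

A *mirror stack* is a sample whose positions, volumes and axes are invariant under reflection in the planes $z=0,d,2d,\dots$. The integer $d\ge1$ is arbitrary but fixed, and $L$ is a multiple of $4d$. No symmetry is required within a film of thickness $d$, and none is imposed on the moments. The case $d=1$ includes straight chains with arbitrary chain-to-chain disorder.

We label vertical columns of cells by $x=(x_1,x_2)$ and measure distances between them in lattice steps. We consider two reference structures, both with centered particles and axes along $z$:

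- **(a)** all $v_i=1$, with any $\kappa>0$;
- **(b)** $v_i=v_x$ constant along each column and otherwise arbitrary in $[0.3,1.7]$, with $\kappa\ge5/3$.

The disorder $\delta_x$ is the largest value in column $x$ of $|\mathbf r_i-\mathbf r_i^0|+|v_i-v_i^0|+|\mathbf n_i-\mathbf e_z|$, where the superscript refers to the reference structure.

The antiparallel chain state is $\mathbf s_i^0=(-1)^{x_1+x_2}\mathbf e_z$. We describe each moment by an Ising variable and a tilt,

$$\sigma_i=\operatorname{sgn}(\mathbf s_i\cdot\mathbf s_i^0),\qquad \mathbf y_i=\sigma_i\mathbf s_i-\mathbf s_i^0 .$$

A nearest-neighbor bond is *broken* if $\sigma$ differs at its ends. Given $\epsilon\in(0,1/5)$, a particle is *defective* if $|\mathbf y_i|>\epsilon$ or if it ends a broken bond. Below, $c,C,\alpha$ are positive constants that depend only on $d,\kappa,\epsilon$.

To isolate the long-range part of $H$, we insert grounded walls, an idea that goes back to Onsager [7]. Cut the sample into $n=L/2d$ slabs of thickness $2d$, at either the even or the odd mirror planes. Every bond lies inside a slab for at least one of these two cuttings. Map all slabs onto the first by successive reflections, using the rule $(s^1,s^2,s^z)\to(-s^1,-s^2,s^z)$ of Ref. [5]. This rule reverses magnetic charges and preserves the anisotropy energy. A state is then a sequence $w^1,\dots,w^n$ of configurations of one slab.

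Let $E(w)$ be the energy (1) of one slab when the potential is set to zero on both faces. The Green function of this problem decays exponentially, so

$$E(w)=\sum_{i,i'}w_i\cdot\Lambda_{ii'}w_{i'},\qquad \|\Lambda_{ii'}\|\le Ce^{-\alpha|x-x'|},\tag{2}$$

where $x,x'$ are the columns of $i,i'$. The matrices depend smoothly on the structure. They differ from those of the reference energy $E^0$ by at most $C(\delta_x+\delta_{x'})e^{-\alpha|x-x'|}$.

The difference $\psi$ between $\phi$ and the joined slab potentials is harmonic inside each slab, so their gradients are orthogonal. The source of $\psi$ is a charge $\rho$ on the cutting planes. Each slab contributes zero total charge to its two faces, and neighboring contributions cancel when $w^{j+1}=w^j$. Hence

$$H=\sum_jE(w^j)+U(\rho),\qquad \rho=\sum_{j,i}q_i^j\cdot f_{ji},\qquad q^j=w^{j+1}-w^j .\tag{3}$$

Here $U(h)=\frac12\int h\,Gh$ and $\psi=G\rho$, where $G=4\pi(-\nabla^2)^{-1}$ with the constant mode omitted. The vector-valued density $f_{ji}$ lives on the $j$th plane. It is bounded and decays exponentially away from the column of $i$. The Sobolev inequality gives $U(h)\le C\|h\|_{6/5}^2$, uniformly in $L$.

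The Gibbs measure $P$ is reflection positive in every cutting plane, as in Ref. [5]. Indeed, the cross term between the two halves of the sample is $-\int\rho_+G\,\theta\rho_+'$. Here $\theta$ is the reflection, and $\rho_+,\rho_+'$ are neutral charges in $0\le z\le L/2$. At lateral wave number $p\ne0$, the kernel of $G\theta$ is a positive multiple of $\cosh p(z+z'-L/2)$. At $p=0$ it acts on neutral charges as a positive multiple of $zz'$. Both kernels are positive semidefinite.

We may therefore use the chessboard estimate [8,9]. For any such reflection-positive measure and any slab events $\mathcal C_j$, it states that

$$P(w^j\in\mathcal C_j\ \forall j)\le\prod_j z(\mathcal C_j),\qquad z(\mathcal C)=P(w^j\in\mathcal C\ \forall j)^{1/n}.\tag{4}$$

Its use in Peierls arguments is due to Fröhlich and Lieb [10].

## III. Analytical Results

**Theorem 1.** *Fix $d,\kappa,\epsilon$ and a reference structure (a) or (b). There are $\delta_0,T_0,c>0$, depending only on $d,\kappa,\epsilon$, such that the following holds for all $L$, all $T<T_0$ and every mirror stack with all $\delta_x\le\delta_0$.*

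1. *For every set $A$ of particles, $P(\text{all of }A\text{ are defective})\le e^{-c|A|/T}$.*
2. *For all $i,i'$, $\langle\sigma_i\sigma_{i'}\rangle\ge1-e^{-c/T}$.*
3. *The order parameter $Q=N^{-1}\sum_i\sigma_i$ obeys $P(|Q|\le1-\epsilon)\le e^{-cL^2/T}$.*
4. *For single-moment Metropolis dynamics started in equilibrium, with $N$ attempts per step,*

$$\frac1N\sum_i\langle\mathbf s_i(0)\cdot\mathbf s_i(\tau)\rangle\ge1-5\epsilon\qquad\text{for all }\tau\le e^{cL^2/T}.$$

**Theorem 2.** *Let the $\delta_x$ instead be independent random variables with mean at most $\delta_0$. For sufficiently small $\delta_0$ and $T_0$, all $T<T_0$ and all $L,i,i'$, the disorder averages of $P(|\mathbf y_i|>\epsilon)$ and $P(\sigma_i\ne\sigma_{i'})$ are at most $\epsilon$.*

Theorem 2 allows a small concentration of strong defects in the film, such as vacancies or arbitrary axes. We prove both theorems in five steps. The central one is Step 3.

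### Step 1. The energy gap of a slab

Let $B$ be the number of broken bonds in a slab. We claim that for some $g>0$,

$$E^0(w)-E^0(\mathbf s^0)\ge g\Big(B+\sum_i|\mathbf y_i|^2\Big).\tag{5}$$

For structure (a), this is a real-space relative of the dispersion bound in Ref. [6]. Ground the faces of all unit cells and decompose as in Eq. (3). By cubic symmetry, a grounded cell with moment $\mathbf m$ has field energy $e_c|\mathbf m|^2$. The remainder is the nonnegative energy of the face charges.

The charge between neighbors $i,i'$ is linear in $\mathbf D=\mathbf s_i-\bar{\mathbf s}_{i'}$, where the bar reverses the two components parallel to the face. It vanishes for $\mathbf s^0$. The three densities multiplying the components of $\mathbf D$ have different parities. None is zero, by unique continuation, so they are linearly independent.

Test the potential against three dual functions supported near the face, with disjoint supports for different faces. The Schwarz inequality then bounds the remainder below by $c\sum|\mathbf D|^2$. A broken bond has $|\mathbf D|\ge2-|\mathbf y_i|-|\mathbf y_{i'}|$, and the anisotropy costs at least $\kappa|\mathbf y_i|^2/2$. This proves Eq. (5) for (a).

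For structure (b), ground only the planes between layers. Within a layer, the $z$ components and the transverse components decouple by parity. The images of a $z$ moment form a chain. The $z$ components thus have a self-energy $e_0v_x^2(s_x^z)^2$ and a pair energy $J(|x-x'|)v_xv_{x'}s_x^zs_{x'}^z$, summed over periodic images, with

$$J(r)=\sum_{l\in\mathbb Z}\frac{r^2-2l^2}{(r^2+l^2)^{5/2}}=16\pi^2\sum_{m\ge1}m^2K_0(2\pi mr)>0 .$$

In $J$, distances are Euclidean. The standard bounds $1-1/8t\le\sqrt{2t/\pi}\,e^tK_0(t)\le1$ give

$$0.144<J(1)<0.149,\qquad J(\sqrt2)<0.0092,\qquad \sum_{|x|\ge2}(|x_1|+|x_2|)J(|x|)<0.0028 .$$

In particular $J_*=\sum_{x\neq0}J(|x|)<0.635$.

The cell decomposition bounds the transverse field energy below by $e_c\sum v_x^2|\mathbf s_x^\perp|^2$. Evaluating both decompositions on the ideal chain state gives $e_c\ge e_0-J_*/2$. Replacing each $s_x^z$ by its sign in the pair energy makes an error of at most $1.7J_*\sum v_x|\mathbf s_x^\perp|^2$. The net coefficient of $|\mathbf s_x^\perp|^2$ is therefore at least

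$$v_x(\kappa-1.5\times1.7\,J_*)>0.04\,v_x .$$

It remains to bound the Ising energy of the layer. A pair with $\sigma_x\neq\sigma_{x'}$ costs $2Jv_xv_{x'}$ at odd lattice distance and gains this amount at even distance. Divide each gain equally between the two shortest paths with at most one corner. Each path contains a broken bond, to which we charge its share.

A bond receives half-shares from four diagonal pairs, each of which contains one of its ends. Since volume ratios are below 6, every broken bond retains a cost of at least

$$2v_xv_{x'}\big(0.144-2\cdot6\cdot0.0092-6^2\cdot0.0028/4\big)>0 .$$

This proves Eq. (5) with only horizontal bonds counted.

For the vertical bonds we use the energy of the charges on the planes between layers. It is nonnegative mode by mode, so we may keep only lateral wave vectors in the first Brillouin zone. There the Green matrix between the planes is uniformly positive. The form factor of the $z$ components is $(p/2)/\sinh(p/2)\ge c$, and the transverse form factor is bounded. By Parseval's identity, this energy is at least

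$$c\sum_{\rm vertical}(s_i^z-s_{i'}^z)^2-C\sum_i|\mathbf y_i|^2 .$$

Adding a small fraction of it to the previous bound completes Eq. (5).

### Step 2. Removing defects from a slab

Call a column *bad* if, within the slab, it contains a tilt larger than $\epsilon$ or an end of a broken bond. Let $b$ be a large integer, to be fixed in Step 4. The constants $c,C$ do not depend on $b$. Join bad columns at distance at most $10b^2$ into clusters.

Suppose all columns of a nonempty set $A$ are bad. Let $\Gamma$ be the union of the clusters that meet $A$ or contain at least $L$ columns.

Every other cluster misses a straight closed line in each lateral direction. It also has an even number of broken bonds on each plaquette. Its broken bonds are therefore exactly those of some sign function. Consequently $\sigma=tt'$, where $t=\pm1$ changes exactly across the broken bonds of $\Gamma$, and $t'$ changes across all others. We normalize $t$ to $+1$ at a fixed particle.

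Let $S_r$ be the set of columns within distance $r$ of $\Gamma$, and put

$$\mathcal E(r)=B_\Gamma+\sum_{i\in S_r}|\mathbf y_i|^2 ,$$

where $B_\Gamma$ counts the broken bonds of $\Gamma$. For $r\ge1$ we have $c|\Gamma|\le\mathcal E(r)\le Cr^2|\Gamma|$.

We choose a shell of low energy by the familiar pigeonhole device. For any fixed $\omega>0$ and large $b$, some $r\in\{2b,4b,\dots,2b^2\}$ satisfies

$$\mathcal E(r+b)\le(1+\omega)\,\mathcal E(r-b),$$

since otherwise $c(1+\omega)^b\le Cb^4$. Take the smallest such $r$ and set $S=S_r$, so that $|S|\le Cb^4|\Gamma|$. Define

$$w'=t'(\mathbf s^0+\mathbf y\,1_{S^c}),\qquad w''=t(\mathbf s^0+\mathbf y\,1_S).$$

Thus $w'$ has the defects of $\Gamma$ removed, while $w''$ keeps only the walls of $\Gamma$ and the tilts in $S$.

Expand $E^0(w)+E^0(\mathbf s^0)-E^0(w')-E^0(w'')$ in pairs, using Eq. (2). A pair at distance at most $b$ falls into one of three cases.

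- If both particles are outside $S$, then $t_i=t_{i'}$ and the four terms cancel.
- If both are in $S$, then $t_i'=t_{i'}'$ and they cancel again.
- Otherwise both equalities hold, both particles lie in $S_{r+b}\setminus S_{r-b}$, and the result is $\mathbf y_i\cdot\Lambda^0_{ii'}\mathbf y_{i'}$.

The last case contributes at most $C\omega\mathcal E(r)$ in total.

Call a pair *affected* if a fixed shortest lateral path between its columns meets $S$. Among the more distant pairs, only affected ones contribute, by at most $C|S|e^{-\alpha b/2}$ in total. Now apply Eq. (5) to $w''$ and choose $\omega$ small. For all large $b$,

$$E^0(w)-E^0(w')\ge(g-C\omega)\mathcal E(r)-C|S|e^{-\alpha b/2}\ge\Delta|\Gamma|,\tag{6}$$

with $\Delta>0$ independent of $b$.

To make this operation preserve phase-space volume, divide the sphere into $O(b^{10})$ patches of diameter at most $b^{-5}$ that do not cross the equator. Sort the configurations into classes $\mathcal C$ by specifying $\Gamma$, $r$, and the patch of each moment in $S_{r+b}$.

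There are at most $C_b^m$ classes with $|\Gamma|=m$, where $C_b$ depends on $b$. Indeed, $\Gamma$ can be explored from $A$ and from at most $m/L$ further starting points, and $(L^2+1)^{m/L}\le C^m$.

A class determines $t$ everywhere and $t'$ on $S$. Define orthogonal matrices $R_i$ as follows. Outside $S$, put $R_i=t_i$. Inside $S$, let $R_i$ take a chosen point of the patch to $t_i'\mathbf s_i^0$. Then $Rw=w'$ outside $S$, and the two differ by at most $b^{-5}$ per moment inside $S$.

Let $\ell_x$ be the distance of column $x$ from $S$, and put $k_x=e^{-\alpha\ell_x/2}$, so that $\sum_xk_x\le C|S|$. The map $R$ changes only affected pairs, and these satisfy $\ell_x,\ell_{x'}\le|x-x'|$. For the actual disordered slab, Eq. (6) therefore gives

$$E(w)-E(Rw)\ge\Delta_{\mathcal C}\equiv(\Delta-C/b)|\Gamma|-C\sum_x\delta_xk_x\qquad(w\in\mathcal C).\tag{7}$$

### Step 3. The cost of the long-range interaction

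We now show that

$$z(\mathcal C)\le\exp\big(-\beta\Delta_{\mathcal C}+C\beta|\Gamma|/b+C|S|\big).\tag{8}$$

The last term carries no factor $\beta$, which makes it harmless at low temperature.

Restrict every slab to $\mathcal C$ and add to $H$ the auxiliary energy

$$W=\frac12\sum_{j,i}k_i|q_i^j|^2 ,$$

where $k_i$ is the weight of the column of $i$. Denote the partition function and averages of this ensemble by $Z_*$ and $\langle\cdot\rangle_*$. All slabs use the same patches in $S_{r+b}$, so

$$0\le W\le Cn|S|(b^{-10}+e^{-\alpha b/4})\le Cn|\Gamma|/b .\tag{9}$$

The restricted ensemble is still reflection positive, and it obeys Gaussian domination [11,5]. To see this, give each slab extra face charges of zero total. Also shift its variables in $W$ by fixed vectors, separately for each face. If the shifts are regarded as additional slab variables, reflection positivity is preserved. When all slabs carry the same shifts, these cancel. By Eq. (4), no choice of shifts can therefore increase $Z_*$.

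Any shift of the $q_i^j$ in $W$ can be produced in this way. So can any neutral shift of $\rho$ on the planes, by letting each slab pass the accumulated charge on to the next plane. Expanding to second order in the shifts gives

$$\Big\langle\Big(\int h\psi\Big)^2\Big\rangle_*\le2T\,U(h),\qquad \Big\langle\Big(\sum_{j,i}a_i^j\cdot q_i^j\Big)^2\Big\rangle_*\le T\sum_{j,i}\frac{|a_i^j|^2}{k_i}.\tag{10}$$

The first bound extends to every test charge $h$ in the volume. One projects $h$, orthogonally with respect to $U$, onto the span of the possible $\rho$.

Apply $R$ in all slabs, and call the new charge $\rho'$. We claim that

$$\langle U(\rho')-U(\rho)\rangle_*\le CTn|S|+Cn|\Gamma|/b .\tag{11}$$

First smooth the charges, writing $\bar\rho=u*\rho$, $\bar\rho'=u*\rho'$ and $\bar\psi=u*\psi$. The kernel $G-u*u*G$ has range $1/4$, apart from a constant that drops out by neutrality. Thus $U(\rho)-U(\bar\rho)$ is a sum over planes of quadratic forms in $q^j$ with exponentially decaying coefficients. Only affected pairs change under $R$, so this sum changes by at most $CW$. It remains to compare $U(\bar\rho')$ with $U(\bar\rho)$.

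Let $\chi$ be a smoothed version of $t\,1_{S^c}$, independent of $z$. It has $|\chi|\le1$ and $|\nabla\chi|\le C$, and its gradient is supported in a volume of at most $Cn|S|$. Then

$$\bar\rho'=\chi\bar\rho+\rho_1,\qquad\rho_1=\sum_{j,i}q_i^j\cdot e_{ji},\qquad e_{ji}=(R_i^{\mathsf T}-\chi)(u*f_{ji}).$$

The factor $R_i^{\mathsf T}-\chi$ vanishes within lateral distance $\ell_x-C$ of the column of $i$. Hence

$$|e_{ji}(\mathbf r)|\le Ck_i\,e^{-\alpha|\mathbf r-\mathbf r_{ji}|/2},$$

where $\mathbf r_{ji}$ is the point at which this column meets plane $j$.

Using $\nabla^2\bar\psi=-4\pi\bar\rho$, we can write

$$\bar\rho'=-\frac{\nabla\cdot(\chi\nabla\bar\psi)}{4\pi}+\xi,\qquad\xi=\rho_1+\frac{\nabla\chi\cdot\nabla\bar\psi}{4\pi}.$$

The first charge has energy at most $\frac1{8\pi}\int\chi^2|\nabla\bar\psi|^2\le U(\bar\rho)$. Its interaction with the neutral charge $\xi$ is

$$\frac1{4\pi}\int\chi\nabla\bar\psi\cdot\nabla G\xi=\int\chi\bar\psi\,\xi-\frac1{4\pi}\int\bar\psi\,\nabla\chi\cdot\nabla G\xi .$$

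Applying the Schwarz inequality to the last integral, we obtain

$$U(\bar\rho')-U(\bar\rho)\le\int|\bar\psi\,\xi|+\frac1{8\pi}\int\bar\psi^2|\nabla\chi|^2+2U(\xi).\tag{12}$$

Every term on the right involves a source localized near $S$.

From Eq. (10), at every point,

$$\langle\bar\psi^2\rangle_*+\langle|\nabla\bar\psi|^2\rangle_*\le CT,\qquad\langle\rho_1^2\rangle_*\le CTe^{-\alpha\ell/2},$$

where $\ell$ is the lateral distance from $S$. The first two terms of Eq. (12) therefore have mean at most $CTn|S|$.

For the third term, use $U(h_1+h_2)\le2U(h_1)+2U(h_2)$. Since $U$ is a positive quadratic form, its mean is bounded by its trace against any upper bound on the covariance. The second inequality in Eq. (10) gives

$$\langle U(\rho_1)\rangle_*\le T\sum_{j,i}U(e_{ji})/k_i\le CTn|S| ,$$

where $U(e_{ji})$ is summed over the three components.

The first inequality in Eq. (10), with $h=\nabla\cdot\mathbf V$, gives $\langle(\int\mathbf V\cdot\nabla\psi)^2\rangle_*\le4\pi T\int|\mathbf V|^2$. The covariance of $\nabla\psi$ is thus bounded by that of white noise, and

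$$\langle U(\nabla\chi\cdot\nabla\bar\psi)\rangle_*\le4\pi T\sum_{a=1}^3\int d\mathbf r'\;U\big(\partial_a\chi\;u(\cdot-\mathbf r')\big)\le CTn|S| .$$

Both estimates use the Sobolev bound on $U$. This proves Eq. (11).

Finally, $R$ is one-to-one and preserves the a priori measure. By Jensen's inequality and $W\ge0$, the full partition function obeys

$$Z\ge Z_*\big\langle e^{-\beta[H(Rw)-H(w)-W]}\big\rangle_*\ge Z_*\,e^{-\beta\langle H(Rw)-H(w)\rangle_*}.$$

Also $Z_*\ge Z\,z(\mathcal C)^n e^{-\beta\max W}$. Inserting Eqs. (3), (7), (9) and (11) gives Eq. (8).

### Step 4. The probability of defects

Fix $b$ so large that the terms of order $1/b$ in Eqs. (7) and (8) total at most $\Delta|\Gamma|/4$. Whenever

$$C\sum_x\delta_xk_x\le\Delta|\Gamma|/4,\tag{13}$$

we then have $z(\mathcal C)\le(C_be^{-\beta\Delta/2})^{|\Gamma|}$.

In Theorem 1, condition (13) holds for all classes once $\delta_0b^4$ is small. At low temperature, the sum of $z(\mathcal C)$ over the classes belonging to $A$ is then at most

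$$\sum_{m\ge|A|}(C_be^{-\beta\Delta/2})^m\le e^{-c\beta|A|}.$$

By Eq. (4), these bounds multiply over different slabs.

If all particles of a set $A$ are defective, at least half of them lie in bad columns of one of the two cuttings. There are at most $2^{|A|+1}$ choices of this subset and cutting. Each choice involves at least $|A|/4d$ slab columns. This proves statement 1.

In Theorem 2, the $\delta_x$ are bounded and independent. For any $\lambda>0$, the exponential Markov inequality bounds the probability that (13) fails by

$$\exp\big[-(c\lambda-C_\lambda\delta_0b^4)|\Gamma|\big].$$

When it fails, we use $z(\mathcal C)\le1$. Choose $\lambda$ large, and then $\delta_0$ and $T$ small. The averaged probability that all columns of $A$ are bad in a given slab is then at most $\zeta^{|A|}$, with $\zeta$ as small as desired. This includes the claim about tilts in Theorem 2.

### Step 5. Long-range order and freezing

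Consider signs $\sigma$ on a torus of side $L$ and dimension $\nu=2$ or $3$, with average $Q$. Suppose each set $A$ consists entirely of ends of broken bonds with probability at most $\zeta^{|A|}$. For small $\zeta$, a contour argument gives

$$P(\sigma_i\ne\sigma_{i'})\le C\zeta,\qquad P(|Q|\le1-\epsilon)\le\zeta^{cL^{\nu-1}}.\tag{14}$$

To prove this, group the ends of broken bonds into contours $\gamma$ by nearest and diagonal adjacency. At most $C^m$ contours of size $m$ contain a given site.

A contour with fewer than $L^{\nu-1}$ sites misses a straight closed line in each direction. The jumps of $\sigma$ across its bonds are then the gradient of a function $F_\gamma$. If all contours are of this kind, $\sigma$ equals $\sum_\gamma F_\gamma$ up to a constant.

For $|\gamma|<L/2$, the function $F_\gamma$ is constant outside a box of side $|\gamma|$. Hence $\sigma_i\neq\sigma_{i'}$ requires a contour of some size $m$ within distance $Cm$ of $i$ or $i'$. Summing $Cm^\nu(C\zeta)^m$ over $m$ gives the first bound.

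By the isoperimetric inequality, $F_\gamma$ differs from its median on at most $C|\gamma|^{\nu/(\nu-1)}$ sites. Thus $|Q|\le1-\epsilon$ implies $\sum_\gamma|\gamma|^{\nu/(\nu-1)}\ge cL^\nu$. This inequality also holds if some contour has $L^{\nu-1}$ or more sites. It forces one of two events.

- The contours of size at least $\ln L$ have total size $m\ge cL^{\nu-1}$. They can be chosen in at most $(L^\nu+1)^{m/\ln L}C^m$ ways, so the probability for a given $m$ is at most $(C\zeta)^m$.
- For some $m<\ln L$, there are at least $N_m=\lceil cL^\nu/m^4\rceil$ contours of size $m$. This has probability at most $\binom{L^\nu}{N_m}(C\zeta)^{mN_m}\le\zeta^{mN_m/2}$, and $N_m\ge cL^{\nu-1}$.

Summing over $m$ proves the second bound.

With $\nu=3$ and $\zeta=e^{-c/T}$, Eq. (14) gives statements 2 and 3.

Statement 4 follows by a bottleneck argument, as for the Ising model [12]. One update changes $Q$ by at most $2/N$, so $Q$ cannot change sign without entering $|Q|\le1-\epsilon$. By stationarity, this region is visited within $\tau$ steps with probability at most $(N\tau+1)e^{-cL^2/T}$.

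If it is not visited, then $N^{-1}\sum_i\sigma_i(0)\sigma_i(\tau)\ge1-2\epsilon$. Moreover,

$$\mathbf s_i(0)\cdot\mathbf s_i(\tau)\ge\sigma_i(0)\sigma_i(\tau)-|\mathbf y_i(0)|-|\mathbf y_i(\tau)|,$$

and $\langle|\mathbf y_i|\rangle\le\epsilon+2e^{-c/T}$ by statement 1. Reducing $c$ and $T_0$ gives statement 4.

For Theorem 2, apply Eq. (14) with $\nu=2$ to each horizontal layer, using the disorder-averaged probability. Except with probability $L\zeta^{cL}$, every layer has a majority sign on at least $90\%$ of its sites.

Two such adjacent layers with opposite majorities would produce more than $L^2/2$ bad columns in a slab containing both. This has probability at most $2^{L^2}\zeta^{L^2/2}$. All layer majorities therefore agree, except with a probability that tends to zero with $\zeta$, uniformly in $L$. By the first bound in Eq. (14), a given $\sigma_i$ differs from its layer majority with probability at most $2C\zeta$. This completes the proof of Theorem 2. ∎

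In summary, the Ising-like antiparallel chains observed in Ref. [2] form a true low-temperature phase in arbitrarily large samples. The phase exists for every positive anisotropy and withstands disorder in positions, volumes and axes. Under the conditions of Theorem 1, its lifetime grows at least exponentially with the cross section of the sample. Two independent equilibrium copies then agree, up to a global reversal, on all but a small fraction of the particles. The freezing in these arrays thus comes from antiferromagnetic order, and slow relaxation in nearly ordered samples is not by itself evidence of a spin glass.

The proof needs the mirror planes. The thresholds $\delta_0$ and $T_0$ are not evaluated and may shrink as $d$ grows. We therefore do not settle disorder that is independent in all three directions, nor the liquid-like and fully random-axis geometries of Ref. [2]. The dependence of the field response on the waiting time also remains open.
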